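# Memory Reallocation with Nearly Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an online memory allocator that works at load factor 1−ε, for arbitrary object sizes, with amortized reallocation overhead O(log ε⁻¹ · (log log ε⁻¹)⁵). The best previous bound was O(log⁴ ε⁻¹ · (log log ε⁻¹)²), and Ω(log ε⁻¹) is necessary. This determines the amortized overhead of memory reallocation up to a power of log log ε⁻¹. We also improve the worst-case expected overhead to O(log³ ε⁻¹ · (log log ε⁻¹)⁵).

## 1. Results

Objects of various sizes are inserted and deleted online, and their total size never exceeds 1−ε. An allocator must keep them in disjoint intervals of [0,1]. The *cost* of an update is the total size of the objects moved, including the updated object. The *volume* of an update sequence is the sum of the sizes of its updates. Sequences start from empty memory and are fixed in advance.

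An allocator has *amortized overhead* c if its expected total cost is always at most c times the volume. It has *worst-case expected overhead* c if every single update has expected cost at most c times its size. It is *resizable* if objects of total size t always lie in [0, t+ε].

The following bounds were known. The upper bounds hold in both measures.

| Source | Overhead |
|---|---|
| Folklore; see [2] | O(ε⁻¹) |
| Kuszmaul [9] | O(log ε⁻¹), if all sizes are at most ε⁴ |
| Farach-Colton, Kuszmaul, Sheffield and Westover [6] | ε^(−1/2) polylog ε⁻¹ |
| Jin [8] | O(log⁴ ε⁻¹ · (log log ε⁻¹)²) |
| Lower bound [6] | Ω(log ε⁻¹), amortized, for resizable allocators |
| Lower bound [8] | Ω(log ε⁻¹), worst-case expected, for all allocators |

Both [6] and [8] ask to close the gap.

**Theorem 1.** There is a resizable allocator with amortized overhead O(log ε⁻¹ · (log log ε⁻¹)⁵).

Repeating Jin's hard instance shows that every allocator has amortized overhead Ω(log ε⁻¹); see Section 9. The optimal amortized overhead is therefore (log ε⁻¹)^(1+o(1)), with or without resizability.

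**Theorem 2.** There is a resizable allocator with worst-case expected overhead O(log³ ε⁻¹ · (log log ε⁻¹)⁵).

Theorem 2 improves on [8] but does not close the gap in that measure. We count only movement and make no claim about computation time. Both theorems follow from a result about packing with no free space.

**Theorem 3.** Objects with positive integer sizes and total size at most M = 2^L can be kept in a gap-free prefix of memory with amortized overhead O(L log⁵ L).

### The idea

Following [8], which builds on [4, 6], we group objects into *pages* of few distinct sizes. A page containing a deleted object can then be exchanged for a page near the end of memory. A page may need about L objects, so keeping spare pages near the end costs about L per deletion at each of L scales. We pay this price at only O(log L) scales.

At the other scales we move only the hole. We use a *gadget*: a set of objects whose set of subset sums is nearly invariant under translation by the size of the hole. If a gadget is split between two places in memory, splitting it differently moves the hole from one place to the other.

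Among any Δ consecutive scales, there is one at which gadgets need be only about L/Δ times as large as the holes they move. The proof telescopes a growth rate, in the spirit of [5]. Crossing Δ scales therefore costs about L, whatever Δ is, and each hole crosses O(log L) such ranges.

Every complication, such as a rare size or a deleted gadget member, will affect only a 1/poly(L) fraction of the volume. We handle these using Jin's allocator as a black box.

## 2. Conventions and cited tools

Sections 3–8 prove Theorem 3. Logarithms are binary. Put

λ = C⌈log L⌉,  Q = 2^λ,  H = Lλ³,

where C is a large constant and L is large in terms of C. The letter P denotes a factor L^O(1) whose exponent does not depend on C; it may change from line to line. We choose C so that P/Q ≤ L⁻² for every P that occurs.

We write |x| for the size of an object, ‖X‖ for the total size (*mass*) of a set, #X for its cardinality, and Σ(X) for its set of subset sums. For a power of two σ, *class σ* consists of the objects with size in (σ/2, σ]. The *time* of an update is the volume up to and including it. The total volume is V.

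While processing an update, we may pass through imaginary layouts that omit objects or contain dummies in place of departed ones. The true cost is at most the sum of the costs of these steps.

**Fact A** (Jin [8]). Objects of integer size and total size at most M′ can be kept in a gap-free prefix with worst-case expected overhead O(log⁵ M′).

This follows from Jin's resizable allocator with 2M′ integer addresses and ε = 1/(2M′), since the permitted slack is then less than one address. The allocator can be started on any set at a cost equal to its mass, by simulating the insertions privately.

**Fact B** (spread lemma [1, 7], in the form stated in [10]). Let A be a random set with at most k ≥ 2 elements, such that Pr[T ⊆ A] ≤ φ^#T for every T. Include each ground element independently with probability min(1, C₀φ log k), where C₀ is a large absolute constant. With probability at least 0.9, the result contains a set in the support of A.

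**Fact C** ([6, §4.2], building on [9]). Objects of size at most η⁴ can be kept, with free space η, in a region whose starting point moves on request by amounts larger than η⁴. Insertions and deletions have worst-case expected overhead O(log η⁻¹). Moving the starting point by t has expected cost O(t).

## 3. Containers and tapes

A *block* is a contiguous run of objects that we treat as a single object. A *container of rank ρ* holds blocks of total mass at most 2^ρ, where 0 ≤ ρ ≤ 2L.

**Lemma 4.** Suppose there are always O(λ) containers of each rank. All their blocks can be kept in a gap-free prefix at the following costs, provided the requests do not depend on this lemma's randomness.

1. Creating or destroying a container of rank ρ, with its contents, costs O(λ2^ρ).
2. Inserting or removing a block of size s costs Ps in expectation. We call this a *slow operation*.
3. Replacing an interval inside a block by other contents of the same length costs that length.

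*Proof.* Lay out each container virtually on an interval [0,t), using its own copy of Fact A. Let δ_i = 2^i/(2L), and choose ξ uniformly in [0,δ_ρ). For 0 ≤ i ≤ ρ, let g_i be the largest point of ξ+δ_iℤ that is at most t. Let β_i be the first block boundary at or after g_i, and put β_(ρ+1) = 0. Then β_0 = t. Call [β_(i+1), β_i) the container's *piece of index i*.

Store all pieces of all containers in decreasing order of index, breaking ties in a fixed order. Consider the pieces of index at most i. A container of rank ρ ≤ i contributes mass at most 2^ρ, and each of the O(λL) others contributes at most δ_(i+1). These pieces therefore form a suffix of mass O(λ2^i). This proves (1), and (3) is immediate.

For (2), suppose the virtual update costs μ. The point β_i can change only if t crosses a grid point, or g_i lies in the old or new position of an affected block. This has probability O(μ/δ_i). If i is the largest index for which β_i changes, rewrite all pieces of index at most i. All other pieces keep their lengths and positions. The expected cost is μ + Σ_i O(λ2^i μ/δ_i) = O(λL²μ), and Eμ ≤ Ps by Fact A. ∎

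A *tape with ranks [κ,ρ]* is a list of items, assigned consecutive intervals of [0,2^ρ). Each item consists of blocks whose mass is at most the length of its interval. A *head* rests at an item boundary h < 2^ρ. When it moves, the items it passes may be rewritten or emptied.

**Lemma 5.** A tape can be stored in one container of each rank in [κ,ρ]. Creating or destroying it costs O(λ2^ρ). Making k ≥ 1 forward moves from 0 to h, and optionally returning to 0, costs O(λ((ρ−κ+1)h + k2^κ)).

*Proof.* Store an item in container i, for the least i ≥ κ such that the item lies in the aligned dyadic interval of length 2^i containing the head. To move the head, find the least i ≥ κ such that its old and new positions share an aligned interval of length 2^i. Recreate the containers of rank at most i, at cost O(λ2^i). If i > κ, the head has crossed a multiple of 2^(i−1). Summing over i gives the bound. ∎

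Sections 4–6 define a *logical process*, which groups objects but never looks at addresses. Section 7 realizes it in memory.

## 4. Coins and gadgets

A *supplier* has a scale u ≤ M, which is a power of two. It also has Δ ≤ L *gadget scales*, which are consecutive powers of two, each at most u. We allow Δ = 0. There will be O(L) suppliers.

A supplier *sees* only objects of size at most uQ. It divides time into *intervals* of length uQ and *eras* of length uQ⁴. It *refreshes* just before the first update of every interval after the initial one.

Its *ground set* U starts each era as the set of seen objects then present. Objects leave U when they are deleted, or when a refresh *prunes* them. Objects inserted during the current era are *young* and do not belong to U. In the initial era U is empty.

**Lemma 6.** The supplier can prune deterministically, removing mass at most PuQ³ per era, so that each refresh finds Q³ disjoint *kits* inside U. A kit has mass at most Pu and consists of the following disjoint sets.

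- **Coins.** Each class σ ≤ u has at most 2L *denominations* d ≤ Lσ. For each denomination there are 2u/σ *coins*, each a set of class-σ objects of mass d. Every x ∈ U of class σ satisfies

  |x| = Σ_d e_d(x)·d, with integers |e_d(x)| ≤ 2.  (1)

- **Gadgets,** if Δ ≥ 1. For one gadget scale r there are L⁴u/r *gadgets*, each a possibly empty set of mass O(rLλ/Δ). For every gadget B, every Z ⊆ U∖B with ‖Z‖ ≤ r, and q uniform in Σ(B),

  Pr[q + ‖Z‖ ∉ Σ(B)] ≤ 1/(2λ).  (2)

*Proof.* At a refresh, apply the following two rules until neither applies.

*Gadget rule.* Put γ = 1/(6λ), and define

f_r(B) = ln #Σ(B) − γ‖B‖/r,  F(r) = max_(B⊆U) f_r(B).

Then 0 ≤ F(r) ≤ L. Call B *r-good* if f_r(B) ≥ F(r)−γ. Such a set has mass O(rLλ).

For each gadget scale r, we want Q³L⁴u/r disjoint r-good sets. If the empty set is r-good, use copies of it. Otherwise take a maximal disjoint family of r-good sets, and prune its union if the family is too small. Such a pruning lowers F(r) by more than γ. Since F(r) never increases during an era, this happens at most L/γ times for each r. The rule therefore prunes mass at most PuQ³ per era.

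*Coin rule.* Fix a class σ ≤ u and put N = Q³L⁷u/σ. Call an integer s ∈ [1,Lσ] *abundant* if U contains N disjoint sets of class-σ objects, each of mass s. Also call 0 abundant. Prune any class-σ object whose size is not a difference of two abundant integers.

Suppose this rule prunes v objects of class σ during an era. At the first moment when s is not abundant, let D_s be the union of a maximal disjoint family of such sets of mass s. Then #D_s ≤ h := 2LN. From that moment on, D_s meets every set of class-σ objects of U with mass s.

For i ≤ L, let a_i be the largest number of i-element subsets of the v objects that share one mass. Consider such a subset A of mass s, and let x be its earliest pruned member. When x was pruned, s and s−|x| were not both abundant. So A meets D_s, or A∖{x} meets D_(s−|x|). This gives

a_i ≤ h·a_(i−1) + vh·a_(i−2),  a_0 = 1,  a_(−1) = 0.

If v ≥ h, induction gives a_i ≤ (2√(vh))^i. At most 2^L masses are possible, so (v/L)^L ≤ 2^L(2√(vh))^L. Hence v ≤ 16L²h. This rule also prunes mass at most PuQ³ per era.

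*Choosing gadgets.* If B is r-good, then F(2r) ≥ f_(2r)(B) ≥ F(r) − γ + γ‖B‖/(2r). Thus

‖B‖ ≤ 2r(1 + (F(2r)−F(r))/γ).

The differences F(2r)−F(r) telescope, so one of the Δ scales has F(2r)−F(r) ≤ L/Δ. Take the good sets of that scale as the gadgets.

For Z as in the statement, f_r(B∪Z) ≤ f_r(B)+γ. Hence #Σ(B∪Z) ≤ e^(2γ)#Σ(B). The set Σ(B∪Z) contains both Σ(B) and Σ(B)+‖Z‖. The probability in (2) is therefore at most e^(2γ)−1 ≤ 3γ.

*Choosing coins.* In each class, take as denominations a maximal set of abundant integers with distinct subset sums. Its cardinality k satisfies 2^k ≤ kM+1, so k ≤ 2L. By maximality, every abundant integer is a {−1,0,1}-combination of denominations. This gives (1).

Choose the coins greedily. All the gadgets and coins together use O(Q³L⁵λu/σ) < N objects of class σ. So one of the N disjoint sets of the required mass is always still available. ∎

### Ownership

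Every present object is owned either by a supplier or by the levels of Section 5. At a refresh, a supplier does the following:

1. It switches *off* and *releases* the objects it owns to the levels.
2. It picks one of its Q³ kits uniformly at random and *fetches* the kit's objects from their owners.
3. It switches *on*.

Suppliers that refresh together perform each step together, and larger scales fetch first. Initially every supplier is on and has an empty kit.

An object *dies* for its owner when it is deleted or fetched. If the dead mass of a kit is about to exceed u/Q, its supplier *fails*: it is off until its next refresh.

A seen object is *ordinary* for a supplier if the supplier is on and the object lies in U but outside the chosen kit. Otherwise it is *exceptional*. So an object is exceptional because it is young, pruned or in the kit, or because the supplier is off.

Call a death *bad* if it is a fetch, or if the object is exceptional for some supplier for a reason other than youth.

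**Lemma 7.** The expected mass of bad deaths is at most PV/Q. After a supplier's own fetch, the objects it sees that die during the rest of that interval have mass at most 3uQ.

*Proof.* In one interval, deletions of seen objects have mass at most 2uQ. A supplier of scale u′ ≤ u refreshes at most u/u′+1 times in it, so these suppliers fetch mass at most Pu in total. Larger suppliers have already fetched. This proves the second claim.

That set of objects is independent of the choice of kit. The expected dead mass of the kit is thus at most 3u/Q², and the supplier fails with probability at most 3/Q.

A supplier refreshes at most V/(uQ) times, and has at most V/(uQ⁴) eras after the initial one. Its kits and pruned objects therefore have total mass at most PV/Q. The seen objects deleted after its failures have expected mass at most 6V/Q. Summing over suppliers proves the first claim. ∎

All deaths, and the exceptional status of every object at every moment, are determined by the input and the choices of kits.

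## 5. Pages and levels

**Lemma 8.** Let Y be a nonempty set of objects with ‖Y‖ ≤ M, whose distinct classes differ by factors of at least Q. Put p = C₁L log L/‖Y‖, for a large absolute constant C₁. There are a class σ and an integer s₀ with the following property.

Sample each y ∈ Y with |y| ≤ σ independently, with probability min(1, p|y|). With probability at least 0.9, the sample contains a set of mass s₀ that has at most 8L members, at least one of class σ.

*Proof.* Let φ_y = 4L|y|/‖Y‖. If some φ_y exceeds 1, use the set {y}, which is always sampled. Otherwise define

Z(s) = Σ_(A⊆Y, ‖A‖=s) Π_(y∈A) φ_y,

and let s₀ maximize Z. Since Σ_s Z(s) = Π(1+φ_y) ≥ 2^(4L), we have Z(s₀) > 1 = Z(0). So s₀ > 0.

Draw a set A of mass s₀ with probability proportional to Π_(y∈A) φ_y. By maximality,

Pr[T ⊆ A] ≤ (Z(s₀−‖T‖)/Z(s₀)) Π_(y∈T) φ_y ≤ Π_(y∈T) φ_y.

In particular E#A ≤ 4L. Condition on #A ≤ 8L, which at most doubles probabilities. The largest class σ in A then satisfies σ/2 < s₀ ≤ 8Lσ, so it is the same for every outcome.

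Give each object y a set of |y| tokens, and replace each member of A by one of its tokens, chosen uniformly. The resulting set satisfies Fact B with φ = 8L/‖Y‖. Sampling tokens with probability min(1,p) selects a token of y with probability at most min(1, p|y|). The lemma follows by monotonicity. ∎

### Building a level

For 0 ≤ ℓ ≤ L, *level ℓ* has capacity m = 2^ℓ and its own supplier, of scale m and with Δ = 0. It is built from a *pool* of objects of mass at most m.

Divide the classes into at most 10λ *bands*. Each class σ > m/Q⁹ forms one *coarse* band. The other classes form λ *fine* bands, according to log σ modulo λ.

While the remaining pool has mass greater than m/4, perform the following round.

1. Apply Lemma 8 to the heaviest band Y of the remaining pool. Then p = O(Lλ²/m).
2. Form n = max(1, ⌊1/(pσ)⌋) disjoint samples. Independently, each y ∈ Y with |y| ≤ σ joins at most one sample, joining each with probability min(1, p|y|).
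3. Condition on at least n/2 samples containing a set as in Lemma 8. This at most doubles probabilities. Take one such set from each successful sample. Its members of class σ are *principal*, and the others are *helpers*.
4. If the band is fine and the level's supplier is on, replace the ordinary helpers by coins. For every class σ′ ≤ σ/Q and each of its denominations d, give the set 16L + Σ_y e_d(y) coins, where y ranges over its ordinary helpers of class σ′. Draw these uniformly from the unused coins with no dead member. The replaced helpers stay in the pool.

The resulting sets are the *pages* of one *type*, and their members leave the pool. By (1), they all have the same size s.

The coins in one page have mass at most 128L³σ/Q ≤ σ/2. In each denomination of class σ′, at most 2m/(Qσ′) coins have a dead member, and at most 64Lm/(Qσ′) are used. So at least m/σ′ coins are always available. Consequently, a given coin object y lands in a given page with probability at most P|y|/m.

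The number N of pages of the type satisfies

N ≥ n/2,  1/N = O(Lλ²σ/m),  σ/2 < s ≤ 9Lσ.  (3)

Each round removes mass Ω(m/(Lλ²)) from the pool. A level therefore has O(Lλ²) types, and all levels together have at most L³. The pages of a level have total size at most 2m.

### Rebuilding

The operation **Rebuild(Y, ℓ₀)** adds a set Y of objects to the levels. It finds the least ℓ ≥ ℓ₀ such that Y and the objects owned by levels 0,…,ℓ have total mass at most 2^ℓ. It dissolves those levels and pools their objects with Y. It then builds levels ℓ, ℓ−1, …, 0, each from what the preceding one left. Whenever a page is dissolved, its surviving coin objects go back to their supplier.

An insertion or release of Y calls Rebuild(Y,0). When the supplier of level ℓ switches on or off, we call Rebuild(∅,ℓ).

### Committing broken pages

A page is *intact* until a member dies, and *broken* afterwards. Type i initially has N_i pages and N_i *frames*, which are places for pages of its size. The frames have *keys* 1/N_i, 2/N_i, …, 1. Each level has a pointer τ, initially 0.

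To *commit* a collection of broken pages, with n_i of type i, advance τ by max_i n_i/N_i and discard the frames whose keys are reached. This discards at least n_i frames of each type i. Dissolve the same number of pages of that type: the committed pages, followed by intact pages in a fixed order. The objects Y that the level thereby gives up are passed to Rebuild(Y,0).

If the level currently has n_i broken pages of type i, its *wear* is

τ + max_(i coarse) n_i/N_i + max_(i fine) n_i/N_i.

When a page breaks, there are three cases.

- If the wear is now at least 1/4, call Rebuild(∅,ℓ).
- Otherwise, if the page is coarse, commit it at once.
- Otherwise, proceed as in Section 6.

A level's broken fine pages will always be committed together. Thus commits preserve wear. We always have τ < 1/4 and wear at most 2, and every commit finds enough intact pages.

## 6. Layers

A broken fine page waits to be committed in a sequence of *layers*. Each layer belongs to a *tier* b ≤ L, which is a multiple of λ, and has a supplier of scale u = 2^b. There are two kinds of layer.

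- For c ≥ 0, *entry layer c* is in tier λ(⌈c/λ⌉+2). Its only gadget scale is 2^c, so Δ = 1.
- For Δ = 2^iλ with i ≥ 0, and a multiple a ≥ 2Δ of Δ, *transit layer (a,Δ)* is in tier a+Δ. Its gadget scales are 2^j for a−2Δ ≤ j < a−Δ.

Put T(ℓ) = λ(⌊ℓ/λ⌋−5), so that ℓ−6λ < T(ℓ) ≤ ℓ−5λ.

**Routes.** Suppose the death of x breaks a fine page of size s in level ℓ. The page's *weight* is 2^c, where c = ⌈log max(|x|, s/H)⌉ ≤ ℓ−9λ. Its *route* starts at entry layer c. From a tier a < T(ℓ), it continues to the transit layer (a,Δ) with the largest Δ such that

Δ divides a,  a−2Δ ≥ c,  a+Δ ≤ T(ℓ).

The value Δ = λ always qualifies, so the route ends in tier T(ℓ). All its gadget scales are at least 2^c, and all its suppliers see every member of the page.

Each value of Δ is used at most four times. Indeed, at most three steps of length Δ start outside [c+4Δ, T(ℓ)−2Δ]. Inside that range, choosing Δ means that 2Δ does not divide a. After that step, a remains divisible by 2Δ until it leaves the range. **A route therefore has O(log L) layers.**

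The page is *admitted* to its route if the death is a deletion and, just before it, all members of the page are ordinary for all suppliers on the route. Otherwise it is *rejected*. A rejected page is *retired*, meaning that it waits outside the layers until it is committed or its level is rebuilt.

**Bags.** A layer whose current gadget scale is r has 2u/r *slots*. Arriving pages are packed into *bags*, each containing pages of one type and of total weight at most r. Since weights are powers of two, all but one bag per type in an arriving batch can have weight exactly r. Each bag takes the next slot and adds r to the *load* of its tier.

**Resets.** Reset(b) retires all pages in tiers at most b and empties their slots. We call it whenever a supplier in tier b switches on or off. A rebuild whose highest level is ℓ calls Reset(T(ℓ)).

Consequently, when a page occupies a layer, that layer's supplier has been on, with the same kit, ever since the page was admitted.

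**Flushes.** While some tier b has load at least 2^b, *flush* the highest such tier:

1. Call Reset(b−λ).
2. Commit all broken fine pages of every level with T(ℓ) = b.
3. Among the remaining pages of the tier, retire those that have suffered a second death. Send the others to their next layers, and empty the tier's slots.
4. Make one call to Rebuild for all objects given up in step 2.

A flush of tier a adds at most 2·2^a + L³2^a/Q < 2^b to the load of a higher tier b. The load of tier b therefore stays below 2·2^b, and slots never run out.

## 7. The layout in memory

### Depots and frames

Each supplier has a *depot*, a container of rank log u + λ. Kit objects that are not placed elsewhere are single blocks there.

The frames of level ℓ, sorted by key, are the items of a tape with ranks [max(0,ℓ−9λ), ℓ+2]. A frame holding a page is a block. Pages of one type can be exchanged between frames at a cost equal to their size.

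To commit, exchange the pages to be dissolved into the frames to be discarded, and advance the head. For fine types, frames with keys above 2/3 may be lent to layers, using slow operations.

A broken page is *open* if it occupies a frame with dummies in place of its dead members. Pages are open only while an update is being processed. Otherwise, each broken page is either *parked* or *plugged*.

To park a page, exchange it into a frame with key in (1/4,2/3] that holds no parked page. Such a frame exists because the wear is below 1/4. Then use slow operations to replace the block by its surviving members. Parking, removing members that die later, and reopening together cost Ps in expectation. Retired pages are always parked.

### Switches

Each slot of a layer whose supplier is on has λ *switches*. A switch is a binary tree of depth less than λ, with one leaf for each fine type in the levels with T(ℓ) ≥ b. An extra node, the *port*, is attached above the root. Each node is a contiguous *cell* of memory.

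- The leaf for a type of size s holds ⌊Hr/s⌋ borrowed frames. This is enough for any bag of that type.
- Each edge e has its own gadget B_e. Choose q_e uniformly and independently from Σ(B_e). A subset of B_e of mass q_e lies in the lower cell of the edge, and the rest lies in the upper cell.
- Each cell also holds coins of mass at most r, described below.

The kit has enough gadgets, since (2u/r)·λ·2L³ ≤ L⁴u/r. All layers together borrow mass at most P·2^T(ℓ) from one type of level ℓ. By (3), this is far less than a third of that type's frames.

The interior of each cell is arranged by its own copy of Fact A. All cells of a switch except the port form one block in the depot.

The λ ports of a slot form one item on the layer's tape. The items are assigned a common length 2^κ = Θ(rLλ²/Δ), and the tape has ranks [κ, κ+log(4u/r)]. Its head passes a slot when that slot is filled, and returns to 0 at a flush.

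Reset(b) dismantles the switches of tiers at most b and assembles them again, with the current types and kits. Including the parking of the retired pages, this has expected cost P·2^b.

### Plugging a bag

Let z be the total size of the deleted objects that broke the pages of a bag. Then z ≤ r. A switch *works* for the bag if q_e+z ∈ Σ(B_e) for every edge e between the bag's leaf and the port.

The deleted objects were ordinary for the current kit, so (2) applies to them. The logical process is independent of the values q_e. Hence each switch works with probability at least 1/2, independently, and **all λ switches fail with probability at most 1/Q**. In that case, park the bag's pages.

Otherwise, choose a working switch and *plug* the bag as follows. Exchange its pages into the frames of the leaf, and drop their dummies. On each edge of the path, split the gadget anew so that its lower part has mass q_e+z.

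Every cell on the path below the port gains z and loses z, so its length is unchanged. The port shrinks by z, and is rewritten as the tape head passes it. Reversing these steps reopens the pages.

Exchanging the pages and rewriting the cells costs O(Hr). The tape has O(Δ+λ) ranks. By Lemma 5, the total cost per bag, including reopening at the flush, is

O(Hr + λ(Δ+λ)·rLλ²/Δ) = O(Lλ⁴r).  (4)

### Deaths inside a switch

Let θ = r/2^⌈5 log L⌉. For every class σ ≤ θ and each of its denominations, give each cell 8θ/σ coins. Give the slot 10θ/σ further spare coins, kept in the depot. A slot needs at most r/σ coins per denomination, so the kit has enough. The assignment of kit objects to slots is fixed at each refresh.

Suppose first that the slot's dead kit objects have mass at most θ, and that so do the members of its bag's pages that died after the first deaths. We treat dead gadget members and these later deaths as *phantoms*, as though they were still in their cells. A cell holds

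8θ/σ + Σ_y e_d(y)

coins of denomination d, where y ranges over its phantoms of class σ. Every phantom was in U at the last refresh, so (1) applies. The cell thus has exactly the length it would have if its phantoms were present.

A slot has at most 4θ/σ phantoms of class σ. Each count therefore lies between 0 and 16θ/σ, and a cell's coins have mass at most 32L³θ ≤ r. The adjustments use at most 8θ/σ spares per denomination. The other 2θ/σ spares replace coins in which a member dies.

Handling the death of y costs P|y| in expectation, by Fact A inside the cell and slow operations in the depot. When a gadget is split anew, each coin adjustment moves with its phantom, at no extra asymptotic cost. When a bag is reopened, its phantoms become dummies and their adjustments are reversed, again at cost P|y| each.

If one of the two bounds is about to be exceeded, we act as follows, at expected cost Pr.

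- If it is the bound for the bag, reopen the bag and park its pages.
- If it is the bound for the kit objects, the slot becomes *spoiled* until the next refresh. Park its bag and dismantle its switches into the depot. Later bags assigned to this slot are parked.

These actions do not change the logical process. In particular, a parked bag keeps its slot, and its pages are reopened at the flush.

### Correctness

After each update, the blocks contain every present object exactly once and contain no dummies. It remains to check the hypotheses of Lemma 4.

Level ℓ and entry layer c use ranks within O(λ) of ℓ and c, respectively. Transit layer (a,Δ) uses ranks within O(Δ) of a. Since Δ divides a, only O(1) transit layers for each value of Δ use a given rank. So there are O(λ) containers per rank.

No request depends on an address, so none depends on the randomness of Lemma 4 or Fact A. The layout is therefore a gap-free prefix, with the costs stated above.

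## 8. Cost analysis

An *instance* is the life of one level between consecutive rebuilds. Define:

- R, the sum of 2^ℓ over all rebuilds, where ℓ is the highest level rebuilt;
- W, the sum over all instances of m times the final wear;
- S, the sum of r over all bags.

Call a quantity *negligible* if its expectation is at most (P/Q)(V + ER + ES). These expectations are finite, because the logical process has finitely many outcomes on a fixed input. A negligible quantity multiplied by P is still negligible.

The sum of m over all instances is at most 2R. The sum of 2^b over all flushes is at most S. The total mass of deaths is at most V plus a negligible term.

A coarse commit is caused by a death of size at least max(1, m/Q⁹). A flush of tier b causes at most λ commits, each with m/Q⁹ ≤ 2^b/Q³. Hence

Σ_commits max(1, m/Q⁹) ≤ V + negligible.  (5)

**Lemma 9.** We have W ≤ O(Lλ³V) + negligible. The total size of the pages that are rejected, or that suffer a second death while in a layer, is negligible.

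*Proof.* Condition on all choices of kits, and on the history before the creation of an instance. The next death of each pool object is now fixed, while the randomness used to form the pages is fresh. Consider two lists of pool objects in fine bands, each ordered by next death.

- *List 1* contains the objects that are exceptional for the level's supplier when the instance is created. Only these can be helpers in its pages.
- *List 2* contains the objects whose next death is bad, or occurs while they are young for a layer supplier in a tier at most T(ℓ) that sees them.

Fix a contiguous segment D of either list, and a fine round. Before the conditioning in step 3, the number of members of D that join samples is a sum of independent indicators with mean at most np‖D‖. By a Chernoff bound, it exceeds 6np‖D‖+5L with probability at most 2^(−5L).

There are at most 2M² segments and P rounds. So, with probability at least 1−1/Q, every segment D and every fine type satisfy

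(fraction of the type's pages that meet D) ≤ O(Lλ²‖D‖/m) + P/Q⁹.  (6)

Instances where (6) fails contribute O(m) each to the quantities in the lemma, which is negligible in total.

The level's coin objects that die during the instance belong to a fixed set of mass at most m/Q. The expected fraction of each type that they break is at most P/Q. Their contribution is also negligible.

*Wear.* By (3), the death of a principal member x adds O(Lλ²|x|) to m times the wear. For helpers, apply (6) to the segment of List 1 that dies between consecutive commits of fine pages, and to the final unfinished segment. The additive terms Pm/Q⁹ occur once per instance and once per such commit, so their sum is negligible. Therefore

W ≤ O(Lλ²)(V+X) + negligible,

where X sums, over all instances, the mass of List 1 that dies during the instance. This includes objects that were not placed in its pages.

The level's supplier does not switch during an instance. So each death counted in X is bad, or concerns an object that was young when the instance was created. Bad deaths are counted by at most L+1 instances each, and are negligible by Lemma 7. Young objects whose age at creation was below m/Q have mass at most 2m/Q per instance, which is also negligible.

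The remaining objects had age in [m/Q, mQ⁴) at creation. Suppose one such death is counted by instances of levels ℓ < ℓ′. The higher instance was created no later than the lower one, so 2^ℓ′/Q ≤ 2^ℓ·Q⁴. Each such death is therefore counted O(λ) times. This gives X ≤ O(λV) + negligible, and proves the bound on W.

*Rejections and second deaths.* Pages first broken by a coin object have been handled above. For pages first broken by a member of List 2, apply (6) to the prefix of that list that dies during the instance.

Bad deaths in this prefix are negligible. Every other member was inserted before the instance was created and dies after its creation, within one era of a supplier in a tier at most T(ℓ). These objects have mass at most P·2^T(ℓ)·Q⁴ ≤ Pm/Q. So these pages have negligible total size.

For a pool object x, consider the layer suppliers in tiers at most T(ℓ) that are on at its next death. Let A(x) consist of the objects that one of these suppliers sees and that are either exceptional for it at that moment, or die later in its current interval. This is a fixed set, and Lemmas 6 and 7 give ‖A(x)‖ ≤ Pm/Q.

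Every page still to be counted contains a pool object x and a different object y ∈ A(x). For a given round, the probability that x and y share a page is at most nP|x||y|/m². This holds whether y is a pool object or a coin object. Since ns ≤ 4m, the expected size of these pages, over all rounds, is at most

(P/m) Σ_x |x|·‖A(x)‖ ≤ Pm/Q.

Its sum over all instances is negligible. ∎

**Lemma 10.** We have

R ≤ O(LV + λW) + negligible,  S ≤ O(λ)(V + W/H) + negligible.

*Proof.* For R, use a potential as in the logarithmic method [3]. Let M_i be the mass owned by levels 0,…,i, and put

Ψ = Σ_(i=0..L) max(0, M_i − 2^(i−1)).

Deaths do not increase Ψ. Consider a call Rebuild(Y,ℓ₀) with highest level ℓ, together with the event that produced Y.

Afterwards, all terms with i < ℓ are zero, since level i+1 leaves mass at most 2^(i−1). Each other term grows by at most ‖Y‖. If ℓ > ℓ₀, the minimality of ℓ shows that term ℓ−1 was at least 2^(ℓ−2) − ‖Y‖. So, if k terms grow,

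2^(ℓ−2) + (change in Ψ) ≤ 2^ℓ₀ + (k+1)‖Y‖.

For insertions and releases, use k ≤ L+1. Their contribution is O(LV) + negligible. Rebuilds caused by wear contribute at most 4W. Rebuilds caused by suppliers are negligible, since each supplier switches O(V/(uQ)) times.

Finally, suppose Y comes from commits whose highest level is ℓ₁. Only terms with ‖Y‖ ≤ 2^i < 2^ℓ₁ can grow. Hence (k+1)‖Y‖ = O(λ)(‖Y‖ + 2^ℓ₁/Q⁹). The commits of one instance dissolve mass at most 2mτ in total. With (5), commits therefore contribute O(λ(W+V)) + negligible. This proves the bound on R.

The pages that break in an instance have total size at most 2m times its final wear. The weights of all broken fine pages therefore sum to O(V+W/H) + negligible. Each page visits O(λ) layers, which bounds the contribution of full bags to S. Bags in entry layers are full. A flush of tier a creates at most P partial bags, each with r ≤ 2^a/Q, so partial bags are negligible. ∎

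*Proof of Theorem 3.* Lemmas 9 and 10 give

ER + ES ≤ O(Lλ⁴V) + L⁻²(V + ER + ES).

So every negligible quantity has expectation O(V), and

EW = O(Lλ³V),  ER = O(Lλ⁴V),  ES = O(λV).

There are three main costs. Creating and destroying the level tapes costs O(λR). Commits cost O(λ²W + λV) + negligible, by Lemma 5 and (5). Bags cost O(Lλ⁴S), by (4). Each has expectation O(Lλ⁵V).

All remaining costs are negligible:

- **Kit objects.** Fetching, releasing and handling the deaths of kit objects cost Pu per refresh.
- **Coins in pages.** Moving them from and to the depot costs Pm/Q per instance.
- **Resets.** These cost P·2^ℓ/Q⁵ per rebuild, P·2^b/Q per flush of tier b, and Pu each time a layer supplier switches.
- **Rejections and second deaths.** These cost P times the size of the pages concerned, so Lemma 9 applies. This covers bags parked because of second deaths, since r ≤ Pθ.
- **Bags with no working switch.** These cost Pr/Q per bag in expectation.
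- **Spoiled slots.** A layer has at most u/(Qθ) of them. They cost Pu/Q between consecutive flushes or resets, which we charge to the flush or reset that began that period.

Since λ = O(log L), the expected total cost is O(L log⁵ L)·V. ∎

## 9. Consequences

### Worst-case expected overhead

**Lemma 11.** In the setting of Theorem 3, an allocator with amortized overhead c yields one with worst-case expected overhead O(cL²).

*Proof.* We run the given allocator on imaginary histories, using the same random seed for all of them. Costs below are expectations over this seed. A history may reinsert a deleted object, which the allocator treats as new.

A *loop* at a history h is a valid continuation that ends with the same set of objects. Call h *α-stable* if every loop at h costs at most α times its volume. The empty history is c-stable.

Let h be α-stable, let g be a continuation of volume t, and put α′ = (1+1/L)α. Starting from hg, repeatedly append a loop that costs more than α′ times its volume. Suppose the appended loops have total volume v. Then g, these loops, and the reversal of g together form a loop at h. Hence

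α′v ≤ α(2t+v),  so v ≤ 2Lt.

The procedure therefore ends at an α′-stable history, which we call Stab(h,g). This history extends h at cost O(αLt). It is chosen deterministically and does not depend on the seed.

Now shift time by a uniform integer in [0,M). For 0 ≤ j ≤ L, let t_j be the index of the last update during which the shifted time reached a multiple of 2^j, or 0 if there is none. Thus t_0 is the current update. Define

- h_L = Stab(∅, insertions of the objects present after update t_L);
- h_j = Stab(h_(j+1), updates t_(j+1)+1, …, t_j) for j < L.

Use the layout produced by h_0. All these histories are O(c)-stable. The updates after t_(j+1) have volume below 2^(j+1), so h_0 extends h_(j+1) at cost O(cL2^j).

For an update of size s, let j be the largest index for which t_j changes. Each value of j has probability at most s/2^j. If j < L, the old and new histories extend the same h_(j+1), so changing between their layouts costs O(cL2^j). If j = L, it costs O(M). Summing over j gives O(cL²s). ∎

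### Proofs of Theorems 1 and 2

Put η = ε/2 and L = ⌈5 log η⁻¹⌉. Round every size larger than η⁴ up to a multiple of 2^(−L). At most η⁻⁴ such objects are present, so rounding adds total size at most η. It changes each size by a factor of at most 2.

Keep these objects in a prefix using Theorem 3, combined with Lemma 11 in the case of Theorem 2. Keep the remaining objects immediately after this prefix using Fact C. The total free space used is at most 2η = ε. Fact C adds only O(log ε⁻¹) to the worst-case expected overhead. ∎

### The lower bound in the amortized measure

For completeness, we check that Jin's construction [8] gives amortized overhead Ω(log ε⁻¹) for every online allocator.

Insert k objects, with sizes 4^k + 2^(k+i) + 2^i for 0 ≤ i < k, and let t be their total size. Choose k = Θ(log ε⁻¹) so that ε(t+1) < 1. Rescale memory to have length t/(1−ε), which is less than t+1.

In each round, choose distinct a and b uniformly at random. Delete objects a and b, and insert objects of sizes 4^k + 2^(k+a) + 2^b and 4^k + 2^(k+b) + 2^a. Then undo these four updates.

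Consider an object that stays in place during the first four updates. There is less than one unit of free space before and after them, so the integer mass to its left is unchanged. Before the updates, this mass modulo 4^k has two equal k-bit halves, which record the objects on the left. Afterwards, the halves can be equal only if both new objects, or neither, lie on the left. So a and b lay on the same side of the object.

Every object between a and b must therefore move. There are (k−2)/3 such objects in expectation, whatever the layout at the start of the round. All sizes are within a factor of 2 of each other. After k rounds, the expected cost is thus Ω(k) times the volume. ∎
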